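\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\re}{Re}
\newcommand{\LE}{\mathscr{L}}

\begin{document}

\title{Posets of width two and $P$-partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Ferroni, Morales and Panova that the order
polynomial $\Omega(P,t)$ of a poset of width two has nonnegative coefficients.
We give a counterexample with $56$ elements. We also show that, for every
$0\le c<1$, the order polynomial of a poset of width two can be negative
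throughout $(0,c]$, with any prescribed number of negative Taylor coefficients
at $c$. The range of $c$ is best possible. The proofs rest on the descent
polynomials of the theory of $P$-partitions, evaluated on the negative axis.
\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a finite poset. A \emph{$P$-partition} is a map $f$ from $P$ to the
positive integers such that $f(x)\le f(y)$ whenever $x<_P y$. The number of
$P$-partitions with values in $[t]=\{1,\dots,t\}$ is a polynomial
$\Omega(P,t)$ of degree $|P|$, the \emph{order polynomial} of $P$. Its
translate $\Omega(P,t+1)$ is the Ehrhart polynomial of the order polytope of
$P$ \cite{st2}, and this polytope is called \emph{Ehrhart positive} if the
translate has no negative coefficient. We write $C_n$ for the chain with $n$
elements, $P+Q$ for the disjoint union, and $P\oplus Q$ for the ordinal sum,
in which $P$ lies entirely below $Q$. The \emph{width} of $P$ is the largest
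size of an antichain.

Order polynomials can have negative coefficients
\cite[Exercise~3.164]{st}, and Liu and Tsuchiya \cite{lt} used large
antichains to build order polytopes that are not Ehrhart positive. In the
other direction, Ferroni, Morales and Panova \cite{fmp} proved that
$\Omega(P,t)$ has nonnegative coefficients when $P$ is the cell poset of a
skew shape or a circular fence. Their work has been extended to marked order
polytopes by Jochemko and Menon \cite{jm} and applied to lattice path matroids
\cite{fmp2}. Kahane \cite{ka} and Huang \cite{hu} have interpreted the
coefficients for fences and circular fences. Part (i) of
\cite[Conjecture~1.5]{fmp} is the following statement, which its authors
checked for posets whose maximal chains have length at most $5$.

\begin{conj}[Ferroni--Morales--Panova]\label{conj:fmp}
If $P$ has width two, then all coefficients of $\Omega(P,t)$ are nonnegative.
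\end{conj}

We know of no later progress on this case. Our approach has a parallel in the study
of Stirling polynomials by Gessel and Stanley \cite{gs} and of
Jacobi-Stirling polynomials by Gessel, Lin and Zeng \cite{glz}. The latter
authors express their polynomials through order polynomials of posets
assembled from small blocks. They then work with the numerator of the
generating function, which counts linear extensions by descents and can be
followed one block at a time. Here we choose the
blocks so as to prescribe the numerator, and from it we recover the order
polynomial near the origin.

\begin{definition}
The poset $B_m$ consists of two chains $u_1<\dots<u_m$ and $v_1<\dots<v_m$,
together with the single further relation $u_1<v_m$.
\end{definition}

For instance, $B_2$ is the zigzag with four elements. The posets $B_m$, with
suitable labelings, were used by Br\"and\'en \cite{br} to refute the
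Neggers--Stanley conjecture; see also Stembridge \cite{ste}. Our main results
are the next two theorems.

\begin{theorem}\label{thm1}
The poset $P=B_{21}\oplus(C_7+C_7)$ has width two and $56$ elements, and the
coefficient of $t$ in $\Omega(P,t)$ is less than $-8\cdot10^{-6}$. Hence
Conjecture~\ref{conj:fmp} is false.
\end{theorem}

This coefficient is small, and one might hope to save the conjecture by
translating the variable slightly. The second theorem rules this out. To read
it, note that $\Gamma(t)\,n^{1-t}\,\Omega(C_n,t)\to1$ as $n\to\infty$.

\begin{theorem}\label{thm2}
There are a constant $\kappa>0$ and a sequence of posets $P$ of width two,
with $|P|\to\infty$, along which
\[
\Gamma(t)\,|P|^{1-t}\,\Omega(P,t)\longrightarrow-\kappa
\]
uniformly on compact subsets of the strip $-1<\re t<1$.
\end{theorem}

In this strip, therefore, a poset of width two can imitate a \emph{negative}
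multiple of a chain.

\begin{corollary}\label{cor}
Let $0\le c<1$ and $K\ge1$. There is a poset $P$ of width two such that
$\Omega(P,t)<0$ for $0<t\le c$, and the coefficients of $t,t^2,\dots,t^K$ in
$\Omega(P,t+c)$ are all negative.
\end{corollary}

The corollary fails at $c=1$, since $\Omega(P,1)=1$ for every $P$.

In Section~2 we turn the descent polynomial into an integral formula for
$\Omega(P,t)$ and prove Theorem~\ref{thm1}. In Section~3 we introduce a family
of blocks whose descent polynomials have a scaling limit that oscillates
without decaying. In Section~4 we stack three of these blocks to prove
Theorem~\ref{thm2}. In Section~5 we show that Conjecture~\ref{conj:fmp} does
hold for series-parallel posets, and that even Ehrhart positivity fails for
series-parallel posets of width three. We close with the one translation that
we have not been able to decide in width two, namely $c=1$.

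\section{Descent polynomials}

Let $P$ have $d\ge1$ elements, labeled by $[d]$ in an order-preserving way.
Regard the set $\LE(P)$ of linear extensions as a set of permutations, and put
$W_P(z)=\sum_{\pi\in\LE(P)}z^{\des\pi}$, where $\des\pi$ is the number of
descents of $\pi$. Stanley's theorem \cite[\S3.15]{st} states that
\begin{equation}\label{eq:stanley}
\sum_{n\ge1}\Omega(P,n)z^n=\frac{zW_P(z)}{(1-z)^{d+1}},
\end{equation}
or equivalently,
\begin{equation}\label{eq:binom}
\Omega(P,t)=\sum_{\pi\in\LE(P)}\binom{t+d-1-\des\pi}{d}.
\end{equation}
We shall use the numerator in the form
\[
G_P(q)=q^d\,W_P(1-1/q)=\sum_{\pi\in\LE(P)}q^{d-\des\pi}(q-1)^{\des\pi}.
\]
A linear extension of $P\oplus Q$ is a concatenation with no descent at the
junction, so
\begin{equation}\label{eq:mult}
G_{P\oplus Q}=G_PG_Q,\qquad G_{C_n}(q)=q^n.
\end{equation}

\begin{proposition}\label{prop:int}
For $-1<\re t<1$ we have
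\begin{equation}\label{eq:int}
\Gamma(t)\Gamma(1-t)\,\Omega(P,t)=\int_0^1G_P(q)\,q^{t-1}(1-q)^{-t}\,dq .
\end{equation}
Moreover, with a prime denoting the derivative in $t$,
\begin{equation}\label{eq:lin}
\Omega'(P,0)=\int_0^1\frac{G_P(q)}{q}\,dq,\qquad
\Omega'(P,1)=\int_0^1\frac{1-G_P(q)}{1-q}\,dq.
\end{equation}
\end{proposition}

\begin{proof}
For $0\le k\le d-1$, the beta integral and the reflection formula give
\begin{align*}
\int_0^1q^{d-k+t-1}(1-q)^{k-t}\,dq&=\frac{\Gamma(d-k+t)\Gamma(k+1-t)}{d!}\\
&=(-1)^k\,\Gamma(t)\Gamma(1-t)\binom{t+d-1-k}{d}.
\end{align*}
Summing over $\LE(P)$ yields \eqref{eq:int}, and letting $t\to0$ yields the
first formula in \eqref{eq:lin}. For the second, differentiate
\eqref{eq:binom} at $t=1$. The unique linear extension without descents
contributes $\sum_{i=1}^d1/i=\int_0^1(1-q^d)/(1-q)\,dq$. One with $k\ge1$
descents contributes
\[
(-1)^{k-1}\frac{(k-1)!\,(d-k)!}{d!}=-\int_0^1\frac{q^{d-k}(q-1)^k}{1-q}\,dq.
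\qedhere
\]
\end{proof}

Our blocks all have the following form. Let $X\subseteq[a]\times[b]$ be such
that $(i,j)\in X$ implies $(i',j')\in X$ whenever $i'\le i$ and $j'\ge j$. Let
$P(a,b;X)$ consist of two chains $u_1<\dots<u_a$ and $v_1<\dots<v_b$, with
$u_i<v_j$ exactly when $(i,j)\in X$. The next lemma is known; in the language
of non-nesting rooks it is part of the correspondence studied by Alexandersson
and Jal \cite{aj}.

\begin{lemma}\label{lem:cells}
The coefficient of $z^k$ in $W_{P(a,b;X)}(z)$ is the number of sequences of
$k$ pairs in $([a]\times[b])\setminus X$ that increase strictly in both
coordinates.
\end{lemma}

\begin{proof}
Give the $u_i$ smaller labels than the $v_j$. The descents of a shuffle of the
two chains are its factors $v_ju_i$. Recording the pairs $(i,j)$ is a
bijection from shuffles to strictly increasing sequences in $[a]\times[b]$. If
$v_j$ precedes $u_i$, then the shuffle has a factor $v_{j'}u_{i'}$ with
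$j'\ge j$ and $i'\le i$. So a shuffle is a linear extension if and only if
none of its recorded pairs lies in $X$.
\end{proof}

Taking $X=\varnothing$, we obtain
\begin{equation}\label{eq:ab}
G_{C_a+C_b}(q)=\sum_k\binom ak\binom bk q^{a+b-k}(q-1)^k.
\end{equation}
Let $L_n(q)=\sum_k\binom nk^2q^{n-k}(q-1)^k$ be the Legendre polynomial for
the interval $[0,1]$, so that $L_n(1)=1$. The poset $B_m$ has $X=\{(1,m)\}$,
and the only increasing sequence containing $(1,m)$ has length one. Thus
\begin{equation}\label{eq:blocks}
G_{C_m+C_m}(q)=q^mL_m(q),\qquad G_{B_m}(q)=q^mL_m(q)+q^{2m-1}(1-q).
\end{equation}
For example, $G_{B_2}(q)=5q^4-5q^3+q^2$, and \eqref{eq:lin} gives
$\Omega'(B_2,0)=1/12$. This agrees with
$\Omega(B_2,t)=(5t^4+10t^3+7t^2+2t)/24$.

\begin{proposition}\label{prop:bound}
Let $m\ge c\ge1$ and $P=B_m\oplus(C_c+C_c)$. Then
\[
\Omega'(P,0)\le\frac{(m+c-1)!^2}{(2c-1)!\,(2m)!}
-(c^2-2m+1)\,\frac{(2m+c-2)!^2}{(2m-1)!\,(2m+2c)!}.
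\]
\end{proposition}

\begin{proof}
By \eqref{eq:mult}, \eqref{eq:lin} and \eqref{eq:blocks},
\begin{equation}\label{eq:two}
\Omega'(P,0)=\int_0^1q^{m+c-1}L_mL_c\,dq+\int_0^1q^{2m+c-2}(1-q)L_c\,dq.
\end{equation}
Rodrigues' formula and $n$ integrations by parts show that, for integers
$s,n\ge0$,
\[
\mu(s,n):=\int_0^1q^sL_n(q)\,dq=\frac1{s+1}\prod_{i=1}^n\frac{s+1-i}{s+1+i}.
\]
This is nonnegative and weakly decreasing in $n$, and for $n\le s$ it equals
$s!^2/\bigl((s-n)!\,(s+n+1)!\bigr)$.

By a theorem of Adams \cite{ad}, $L_mL_c=\sum_{n=m-c}^{m+c}g_nL_n$ with all
$g_n\ge0$. Setting $q=1$ gives $\sum_ng_n=1$. Hence the first integral in
\eqref{eq:two} is at most $\mu(m+c-1,m-c)$, which is the first term of the
bound. With $s=2m+c-2$, the second integral equals
\[
\mu(s,c)-\mu(s+1,c)=\mu(s,c)\,\frac{s+1-c(c+1)}{(s+1-c)(s+2+c)},
\]
which is the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
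For $m=21$ and $c=7$, the two terms in Proposition~\ref{prop:bound} are
\begin{align*}
\frac{27!^2}{13!\,42!}&=\frac{20058300}{15\cdot98672427616}<1.36\cdot10^{-5},\\
\frac{8\cdot47!^2}{41!\,56!}&=\frac{61848420480}{2749167412992000}
>2.24\cdot10^{-5}.\qedhere
\end{align*}
\end{proof}

\section{Rounded posets}

Let $D$ be the unit square with its lower right corner rounded off by the
inscribed circle. Explicitly,
\[
D=\{(x,y)\in[0,1]^2:y\ge\ell(x)\}=\{(x,y)\in[0,1]^2:x\le\rho(y)\},
\]
where
\[
\ell(x)=\begin{cases}0,&x\le\frac12,\\[2pt]
\frac12-\sqrt{x(1-x)},&x\ge\frac12,\end{cases}
\qquad
\rho(y)=\begin{cases}\frac12+\sqrt{y(1-y)},&y\le\frac12,\\[2pt]
1,&y\ge\frac12.\end{cases}
\]

\begin{definition}
The \emph{rounded poset} $Q_n$ is $P(n,n;X)$, where $X$ is the set of pairs
$(i,j)$ with $(j/n,i/n)\notin D$.
\end{definition}

Let $V_k(x,y)$ be the volume of the set of $k$-tuples of points of
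$D\cap([0,x]\times[0,y])$ that increase in both coordinates, with $V_0=1$.
Then $V_k\le1/k!^2$. For $s\ge0$ we define
\[
\psi(x,y)=\sum_{k\ge0}(-s^2)^kV_k(x,y),\qquad R(s)=\psi(1,1).
\]

\begin{lemma}\label{lem:limit}
For fixed $s\ge0$ we have $G_{Q_n}(1-s^2/n^2)\to R(s)$ as $n\to\infty$.
Moreover, $|G_{Q_n}(1-s^2/n^2)|\le e^{2s}$ for $0\le s\le n$.
\end{lemma}

\begin{proof}
Write $W_{Q_n}(z)=\sum_{k=0}^nw_kz^k$. By Lemma~\ref{lem:cells},
$w_k/n^{2k}$ is at most $1/k!^2$, and it is a Riemann sum converging to
$V_k(1,1)$. Both claims now follow, the first by dominated convergence, from
\[
G_{Q_n}(1-s^2/n^2)=\sum_{k=0}^n\frac{w_k}{n^{2k}}\,(-s^2)^k\,(1-s^2/n^2)^{2n-k}.
\qedhere
\]
\end{proof}

For the whole square in place of $D$, the limit is the Bessel function
$J_0(2s)$, which tends to $0$. A Bessel limit of this kind already appears in
\cite{br}. The rounded corner changes the behavior completely.

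\begin{proposition}\label{prop:focus}
As $s\to\infty$,
\[
R(s)=-\gamma\cos(\sqrt2\,s)+o(1),\qquad\text{where}\quad
\gamma=\frac1\pi\int_0^1\frac{\sqrt{\tau(1-\tau)}}{(1+\tau)^{3/2}}\,d\tau>0.
\]
\end{proposition}

The choice of $D$ is suggested by geometric optics. The function $\psi$ solves
a wave equation, and $\sqrt{xy}+\sqrt{(1-x)(1-y)}$ is constant on the circular
arc. The arc thus behaves like an elliptic mirror with foci $(0,0)$ and
$(1,1)$. The proof uses three classical tools: Riemann's method, an energy
identity, and stationary phase. Subscripts $x$ and $y$ denote partial
derivatives, and we put $\psi^*(y)=\psi(\rho(y),y)$.

\begin{lemma}\label{lem:green}
Let $s>0$.
\begin{itemize}
\item[(i)] If $\chi$ is smooth on the unit square and $\chi_{xy}=-s^2\chi$,
then
\[
\int_0^1\psi^*(y)\chi_y(\rho(y),y)\,dy
=\chi(0,1)-\chi(0,0)+\int_0^1\psi_x(x,1)\chi(x,1)\,dx.
\]
\item[(ii)] We have $\displaystyle\int_0^1\psi_x(x,1)^2\,dx\le s^2$ and
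$\displaystyle\int_0^1\psi^*(y)^2\,dy\le\frac1s$.
\end{itemize}
\end{lemma}

\begin{proof}
Integrating over the last point of a tuple shows that
\[
\psi(x,y)=1-s^2\iint_{D\cap([0,x]\times[0,y])}\psi.
\]
Hence $\psi(0,y)=1$, and on $D$ we have
$\psi_x(x,y)=-s^2\int_{\ell(x)}^y\psi(x,y')\,dy'$. In particular $\psi_x$ is
continuous on $D$, vanishes on the lower boundary $y=\ell(x)$, and satisfies
$\partial_y\psi_x=-s^2\psi$.

For (i), observe that $\partial_x(\psi\chi_y)=\partial_y(\psi_x\chi)$ on $D$.
Integrate the left side along horizontal sections of $D$ and the right side
along vertical sections.

For (ii), integrate $\partial_y(\psi_x^2)=-s^2\partial_x(\psi^2)$ in the same
way over $D\cap\{x\ge x_0\}$, where $0\le x_0\le\frac12$. This gives
\[
\int_{x_0}^1\psi_x(x,1)^2\,dx+s^2\int_0^1\psi^*(y)^2\,dy
=s^2\int_0^1\psi(x_0,y)^2\,dy.
\]
The first inequality is the case $x_0=0$. For the second, take $x_0=\frac12$.
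Since $D$ contains the left half of the square,
$\psi(\frac12,y)=J_0(s\sqrt{2y})$. The bound $J_0(u)^2\le2/(\pi u)$ for $u>0$
\cite[\S13.74]{wa} now yields
$\int_0^1\psi^*(y)^2\,dy\le2\sqrt2/(\pi s)\le1/s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:focus}]
Parametrize the arc $x=\rho(y)$, $0\le y\le\frac12$, by
\[
x=\sin^2\alpha,\quad y=\sin^2\beta,\qquad
\alpha=\beta+\pi/4,\quad 0\le\beta\le\pi/4.
\]
On the arc put
\[
r=\sqrt{xy}=\sin\alpha\sin\beta,\qquad
\tilde r=\sqrt{(1-x)(1-y)}=\cos\alpha\cos\beta.
\]
Then $2r+2\tilde r=\sqrt2$. We apply Lemma~\ref{lem:green}(i) to two
functions whose $y$-derivatives nearly agree on the boundary.

\emph{The first function.} Let
$\phi(x,y)=J_0\bigl(2s\sqrt{(1-x)(1-y)}\bigr)$ and
$f(y)=\phi_y(\rho(y),y)$. We have $\phi_{xy}=-s^2\phi$, $\phi(x,1)=1$ and
$\phi(0,0)=J_0(2s)$. So the lemma gives
\begin{equation}\label{eq:f}
\int_0^1\psi^*f\,dy=R(s)-J_0(2s).
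\end{equation}
For $y\ge\frac12$ we have $f(y)=0$, while on the arc
$f=s(\cos\alpha/\cos\beta)J_1(2s\tilde r)$. By \cite[\S7.21]{wa},
\[
J_1(u)=\sqrt{2/(\pi u)}\,\bigl(\cos(u-3\pi/4)+\epsilon(u)\bigr),
\]
where $\epsilon$ is bounded on $(0,\infty)$ and tends to $0$ at infinity.
Therefore, on the arc,
\begin{equation}\label{eq:fasy}
f=\sqrt s\,M\bigl(\cos(2s\tilde r-3\pi/4)+\epsilon(2s\tilde r)\bigr),\qquad
M=\sqrt{\frac{\cos\alpha}{\pi\cos^3\beta}}.
\end{equation}
The function $M$ is bounded.

\emph{The second function.} Define $\theta(\beta)$ by
$e^{\theta(\beta)}=\sqrt{y/x}=\sin\beta/\sin\alpha$. This is an increasing
diffeomorphism from $(0,\pi/4)$ onto $(-\infty,-\frac12\log2)$. Fix a smooth
function $h$ with values in $[0,1]$ and compact support in $(0,\pi/4)$. Define
a smooth, compactly supported function $A$ by
\[
A(\theta(\beta))=h(\beta)\,M\,e^{\theta(\beta)}\sqrt{r/\pi},
\]
with $A(\theta)=0$ for $\theta\ge-\frac12\log2$. Let
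\[
\chi(x,y)=\int A(\theta)\cos\bigl(s(\sqrt2-xe^\theta-ye^{-\theta})\bigr)\,d\theta,
\qquad g(y)=\chi_y(\rho(y),y).
\]
Then $\chi_{xy}=-s^2\chi$, and $\chi(0,0)=\gamma_h\cos(\sqrt2\,s)$ with
$\gamma_h=\int A\,d\theta$. Until the last step of the proof, implied
constants may depend on $h$.

If $y\ge\frac12$ and $0\le x\le1$, then the derivative
$xe^\theta-ye^{-\theta}$ of the phase is at most
$e^\theta-\frac12e^{-\theta}$, which is negative on the support of $A$.
Repeated integration by parts shows that $\chi$ and $\chi_y$ are $O(s^{-2})$
uniformly in this region. By Cauchy--Schwarz and
Lemma~\ref{lem:green}(ii), $\int_0^1\psi_x(x,1)\chi(x,1)\,dx=O(1/s)$. So
Lemma~\ref{lem:green}(i) gives
\begin{equation}\label{eq:g}
\int_0^1\psi^*g\,dy=-\gamma_h\cos(\sqrt2\,s)+O(1/s).
\end{equation}

Next we estimate $g$ on the arc. Choose $\beta_0>0$ below the support of $h$,
and so small that $xe^\theta-ye^{-\theta}$ is bounded away from zero for
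$\beta\le\beta_0$ and $\theta$ in the support of $A$. Then $g=O(s^{-2})$ for
$\beta\le\beta_0$. For $\beta\ge\beta_0$ we have
\[
g=s\int A(\theta)e^{-\theta}
\sin\bigl(\sqrt2\,s-2sr\cosh(\theta-\theta(\beta))\bigr)\,d\theta.
\]
The stationary phase theorem \cite[Theorem~7.7.5]{ho} says that, for smooth
compactly supported $B$,
\[
\int B(\theta)e^{-2isr\cosh(\theta-\theta_0)}\,d\theta
=\sqrt{\frac{\pi}{sr}}\,e^{-2isr-i\pi/4}B(\theta_0)+O(1/s),
\]
uniformly for $(r,\theta_0)$ in a compact subset of
$(0,\infty)\times\mathbb R$. Using $\sqrt2-2r=2\tilde r$ and the definition of
$A$, we obtain, uniformly on the whole arc,
\begin{equation}\label{eq:gasy}
g=\sqrt s\,hM\cos(2s\tilde r-3\pi/4)+O(1).
\end{equation}

\emph{Comparison.} By \eqref{eq:fasy}, \eqref{eq:gasy} and dominated
convergence,
\[
\limsup_{s\to\infty}\frac1s\int_0^1(f-g)^2\,dy\le\int_0^{1/2}(1-h)^2M^2\,dy.
\]
Subtract \eqref{eq:g} from \eqref{eq:f}, and apply Cauchy--Schwarz with the
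second bound in Lemma~\ref{lem:green}(ii). Since $J_0(2s)\to0$, we get
\[
\limsup_{s\to\infty}\bigl|R(s)+\gamma_h\cos(\sqrt2\,s)\bigr|^2
\le\int_0^{1/2}(1-h)^2M^2\,dy.
\]
Finally let $h$ increase to $1$, so that the right side tends to $0$. In terms
of $\tau=\tan\beta$,
\[
M e^{\theta}\sqrt{r/\pi}=\frac{\tau^{3/2}}\pi\sqrt{\frac{1-\tau}{1+\tau}},
\qquad d\theta=\frac{d\tau}{\tau(1+\tau)}.
\]
Hence $\gamma_h\to\gamma$, and the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

Proposition~\ref{prop:focus} provides a block that behaves like $-\cos u$. We
combine three of them, because $-\cos^2u\cos2u$ has negative mean. For
positive integers $\lambda$ and $N$, let
\[
P_{\lambda,N}=Q_{\lambda N}\oplus Q_{\lambda N}\oplus Q_{2\lambda N}\oplus C_{N^2}.
\]
This poset has width two and $N^2+8\lambda N$ elements. Put
\[
F_\lambda(t)=\int_0^\infty e^{-y}y^{-t}R(\lambda\sqrt y)^2R(2\lambda\sqrt y)\,dy.
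\]
The function $R$ is continuous, hence bounded by
Proposition~\ref{prop:focus}. So the $F_\lambda$ are holomorphic for
$\re t<1$, and locally bounded there uniformly in $\lambda$.

\begin{lemma}\label{lem:twolimits}
The following limits hold uniformly on compact subsets of the strip
$-1<\re t<1$.
\begin{itemize}
\item[(i)] For fixed $\lambda$, we have
$N^{2-2t}\,\Gamma(t)\Gamma(1-t)\,\Omega(P_{\lambda,N},t)\to F_\lambda(t)$ as
$N\to\infty$.
\item[(ii)] As $\lambda\to\infty$, we have
$F_\lambda(t)\to-\frac14\gamma^3\,\Gamma(1-t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Substitute $q=1-y/N^2$ in \eqref{eq:int}. By \eqref{eq:mult}, the expression
in (i) equals
\[
\int_0^{N^2}G_{Q_{\lambda N}}(q)^2\,G_{Q_{2\lambda N}}(q)\,q^{N^2+t-1}y^{-t}\,dy.
\]
Apply Lemma~\ref{lem:limit} with $s=\lambda\sqrt y$ and $s=2\lambda\sqrt y$.
It shows that the integrand converges pointwise to that of $F_\lambda(t)$, and
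that for $N\ge2$ its modulus is at most $e^{8\lambda\sqrt y-y/2}y^{-\re t}$.
Dominated convergence proves (i) for each $t$.

By Proposition~\ref{prop:focus} and dominated convergence, replacing $R(s)$ by
$-\gamma\cos(\sqrt2\,s)$ changes $F_\lambda(t)$ by $o(1)$ as
$\lambda\to\infty$. With $u=\lambda\sqrt{2y}$, the product of the three
factors then becomes
\[
-\gamma^3\cos^2u\cos2u=-\frac{\gamma^3}4\,(1+2\cos2u+\cos4u).
\]
The last two terms contribute $o(1)$, by the Riemann--Lebesgue lemma in the
variable $\sqrt y$. This proves (ii) for each $t$.

In both cases the functions are holomorphic and locally uniformly bounded, so
Vitali's theorem makes the convergence locally uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For fixed $\lambda$ we have $|P_{\lambda,N}|/N^2\to1$. Take
$P=P_{\lambda,N(\lambda)}$, where $\lambda\to\infty$ and $N(\lambda)$ grows
sufficiently fast. Lemma~\ref{lem:twolimits} gives the theorem with
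$\kappa=\gamma^3/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $P$ run through the sequence of Theorem~\ref{thm2}, and write $n=|P|$.
Since $\Gamma(t)>0$ for $t>0$, uniform convergence on $[0,c]$ shows that
eventually $\Omega(P,t)<0$ on $(0,c]$. Next write
\[
\Omega(P,t+c)=n^{c-1}e^{t\log n}H_P(t).
\]
Then $H_P(t)\to-\kappa/\Gamma(t+c)$ uniformly near $t=0$, so each Taylor
coefficient of $H_P$ converges. Fix $k\ge1$. If $c>0$, the coefficient of
$t^k$ in $\Omega(P,t+c)$ is
\[
n^{c-1}(\log n)^k\Bigl(-\frac{\kappa}{k!\,\Gamma(c)}+o(1)\Bigr).
\]
If $c=0$, then $H_P(0)=0$ and $H_P'(0)\to-\kappa$, so the coefficient is
\[
n^{-1}(\log n)^{k-1}\Bigl(-\frac{\kappa}{(k-1)!}+o(1)\Bigr).
\]
In both cases it is eventually negative.
\end{proof}

\begin{remark}
By Corollary~\ref{cor} and $\Omega(P,1)=1$, Ehrhart polynomials of order
polytopes of width two posets have negative real zeros arbitrarily close to
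$0$.
\end{remark}

\section{Series-parallel posets}

A poset is \emph{series-parallel} if it can be built from one-element posets
by disjoint unions and ordinal sums. Deleting the one relation $u_1<v_{21}$
from the poset of Theorem~\ref{thm1} leaves a series-parallel poset. The next
theorem shows that this relation is essential.

\begin{theorem}\label{thm:sp}
If $P$ is series-parallel of width at most two, then all coefficients of
$\Omega(P,t)$ are nonnegative.
\end{theorem}

The proof uses a classical argument for positivity of linearization
coefficients (compare \cite{ko}): a product of diagonal matrix coefficients of
unitary representations is again such a coefficient.

\begin{proof}
The posets in question are the ordinal sums of posets $C_a+C_b$ with $a\ge1$
and $b\ge0$. This family is closed under taking order ideals and filters. For
any family with this property, \cite[Theorem~3.4]{fmp} states that if all its
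order polynomials have a nonnegative linear coefficient, then all their
coefficients are nonnegative. So it is enough to prove that
$\Omega'(P,0)\ge0$.

Let the matrix in $SU(2)$ with first row $(\xi,\eta)$ act on polynomials by
$x\mapsto\xi x+\eta y$ and $y\mapsto-\bar\eta x+\bar\xi y$. The monomials are
orthogonal for an invariant inner product, and the diagonal matrix coefficient
of $x^ay^b$ is
\[
\varphi_{a,b}=\sum_k\binom ak\binom bk\xi^{a-k}\bar\xi^{\,b-k}(-|\eta|^2)^k.
\]
With $q=|\xi|^2$, formula \eqref{eq:ab} reads
\begin{equation}\label{eq:su2}
G_{C_a+C_b}(q)=\bar\xi^{\,a}\xi^b\varphi_{a,b}.
\end{equation}
Let $P$ have summands $C_{a_i}+C_{b_i}$, and put $a=\sum a_i$ and
$b=\sum b_i$. If $b=0$, then $P$ is a chain and the claim is clear. Otherwise
\[
G_P(q)/q=\varphi_{0,1}^{\,a-1}\,\varphi_{1,0}^{\,b-1}\prod_i\varphi_{a_i,b_i}.
\]
This is the diagonal matrix coefficient of a unit vector in a tensor product
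of unitary representations. Its Haar integral is the squared norm of the
projection of that vector onto the invariants, so it is nonnegative. Under
Haar measure $|\xi|^2$ is uniformly distributed on $[0,1]$. By
\eqref{eq:lin}, the integral is therefore $\Omega'(P,0)$.
\end{proof}

One more chain destroys even the weaker property of Ehrhart positivity, so
large antichains are not needed for that. Write $T^{\oplus n}$ for the ordinal
sum of $n$ copies of $T$.

\begin{theorem}\label{thm:three}
There is a disjoint union $T$ of three nonempty chains such that the linear
coefficient of the Ehrhart polynomial $\Omega(T^{\oplus2n},t+1)$ tends to
$-\infty$ exponentially fast in $n$.
\end{theorem}

\begin{proof}
Let $Y=(1-x_1)(1-x_2)(1-x_3)$ and $T=C_a+C_b+C_c$. Then $\Omega(T,t)$ is the
coefficient of $x_1^ax_2^bx_3^c$ in $Y^{-t}$. By \eqref{eq:stanley}, the
corresponding coefficient in $1/(Y-z)$ is $W_T(z)/(1-z)^{|T|+1}$. Setting
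$z=1-1/q$, and $G_\varnothing=1$, we obtain
\[
\sum_{a,b,c\ge0}G_{C_a+C_b+C_c}(q)\,x_1^ax_2^bx_3^c=\frac1{1-q+qY}.
\]
Take $q=8/9$. The denominator vanishes at
$x_1=x_2=x_3=1-\frac12e^{i\pi/3}$, a number of modulus $\sqrt3/2<1$. So the
series does not converge throughout the open unit polydisc, and its
coefficients are unbounded. Choose $T$ with $|G_T(8/9)|>1$. All three chains
are nonempty, because \eqref{eq:su2} gives $|G_{C_a+C_b}|\le1$ on $[0,1]$.

By \eqref{eq:mult} and \eqref{eq:lin}, the linear coefficient in question is
\begin{equation}\label{eq:power}
\int_0^1\frac{1-G_T(q)^{2n}}{1-q}\,dq.
\end{equation}
Bernoulli's inequality gives $1-G_T^{2n}\le n(1-G_T^2)$, and $G_T(1)=1$. So
the integrand is bounded above by a constant times $n$. On a neighborhood of
$8/9$ where $G_T^2\ge\Lambda>1$, it is at most $1-\Lambda^n$. The theorem
follows.
\end{proof}

In width two, Corollary~\ref{cor} excludes every translation by $0\le c<1$. We
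propose that the translation by $1$ is enough, but we have not been able to
prove this.

\begin{conj}\label{conj:new}
The order polytope of a poset of width two is Ehrhart positive.
\end{conj}

By Theorem~\ref{thm:sp} this holds for series-parallel posets, and by
Theorem~\ref{thm:three} it cannot extend to width three. The estimate of
\eqref{eq:power} shows that Conjecture~\ref{conj:new} would force
$|G_P(q)|\le1$ on $[0,1]$ for every poset $P$ of width two. Conversely, by
\eqref{eq:lin}, this inequality would settle the conjecture for the linear
coefficient.

\begin{thebibliography}{99}

\bibitem{ad} J. C. Adams, On the expression of the product of any two
Legendre's coefficients by means of a series of Legendre's coefficients,
\emph{Proc. Roy. Soc. London} 27 (1878), 63--71.

\bibitem{aj} P. Alexandersson and A. Jal, Rook matroids and log-concavity of
$P$-Eulerian polynomials, arXiv:2410.00127.

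\bibitem{br} P. Br\"and\'en, Counterexamples to the Neggers--Stanley
conjecture, \emph{Electron. Res. Announc. Amer. Math. Soc.} 10 (2004),
155--158.

\bibitem{fmp} L. Ferroni, A. H. Morales and G. Panova, Skew shapes, Ehrhart
positivity and beyond, arXiv:2503.16403.

\bibitem{fmp2} L. Ferroni, A. H. Morales and G. Panova, Ehrhart positivity for
lattice path matroids, arXiv:2605.22673.

\bibitem{glz} I. M. Gessel, Z. Lin and J. Zeng, Jacobi-Stirling polynomials
and $P$-partitions, \emph{European J. Combin.} 33 (2012), 1987--2000.

\bibitem{gs} I. Gessel and R. P. Stanley, Stirling polynomials,
\emph{J. Combin. Theory Ser. A} 24 (1978), 24--33.

\bibitem{ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{hu} P. C. Huang, Bernstein transfers and greedy records for fence and
circular-fence order polynomials, arXiv:2607.22767.

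\bibitem{jm} K. Jochemko and K. Menon, Ehrhart positivity for marked order
polytopes, arXiv:2604.08394.

\bibitem{ka} Y. Kahane, Combinatorial interpretation of the coefficients of
the order polynomial of fence posets, arXiv:2607.11225.

\bibitem{ko} T. H. Koornwinder, Positivity proofs for linearization and
connection coefficients of orthogonal polynomials satisfying an addition
formula, \emph{J. London Math. Soc.} (2) 18 (1978), 101--114.

\bibitem{lt} F. Liu and A. Tsuchiya, Stanley's non-Ehrhart-positive order
polytopes, \emph{Adv. in Appl. Math.} 108 (2019), 1--10.

\bibitem{st} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol.~1, 2nd ed.,
Cambridge University Press, 2012.

\bibitem{st2} R. P. Stanley, Two poset polytopes, \emph{Discrete Comput.
Geom.} 1 (1986), 9--23.

\bibitem{ste} J. R. Stembridge, Counterexamples to the poset conjectures of
Neggers, Stanley, and Stembridge, \emph{Trans. Amer. Math. Soc.} 359 (2007),
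1115--1128.

\bibitem{wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
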